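# Sharp stability threshold for topological edge states under strong nonlinear effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonlinear edge states of a Su-Schrieffer–Heeger spring-mass chain with a cubic onsite nonlinearity. For stiffening springs, Chaunsali *et al.* found numerically a frequency window of linear stability, and derived the frequency $\omega_*$ above which the Floquet bands separate. We prove that $\omega_*$ is the true stability threshold whenever the weak springs are at most one seventh as stiff as the strong ones. From $\omega_*$ up to the band edge, the edge state is linearly stable for every chain length. Below $\omega_*$, apart from a discrete set of frequencies, it is unstable in every sufficiently long chain. For the parameters of the original study, we prove instability below $\omega_*\approx1.86$ in the same sense, and stability for $1.89\le\omega\le1.94$ at every length. We also show that softening springs support stable windows. Finally, we give an explicit stable window that holds for every realization of chiral disorder of strength up to 5%.

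## I. Introduction

Band topology predicts boundary states from the dispersion of the bulk [2]. The prediction is linear, and it does not say whether these states remain stable at large amplitude [3].

Chaunsali, Xu, Yang, Kevrekidis, and Theocharis [1] studied this question in a mechanical version of the Su-Schrieffer–Heeger (SSH) chain [4]. For one set of parameters, they computed a window of linear stability with stiffening nonlinearity, and found none with softening nonlinearity. They showed that the Floquet bands of opposite Krein signature separate above a frequency $\omega_*$. They also pointed out that this is not sufficient for stability, because localized modes can leave the bands and collide.

Later simulations examined thermalization in the same chain [5]. For the Schrödinger version of the model, Ma and Susanto [6] found numerically that edge solitons are stable below a critical coupling ratio. They asked whether combining the two models could stabilize all frequencies.

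The rigorous results on lattice breathers that we know of cover different regimes. Existence [7,8] and stability [9,10] have been proved for sufficiently small coupling, and individual breathers have been validated by computer [11]. The finite-size instabilities caused by overlapping bands were explained by Marín and Aubry [12] with perturbative and numerical arguments.

Here we prove stability on explicit parameter ranges, keeping all harmonics and allowing arbitrary chain length. We first enclose the edge state in an explicit envelope across the half gap. We then reduce its stability to one inequality at one Floquet exponent, which controls extended and localized modes together. Finally, we show that band overlap does produce instability in long chains. Our way of counting Floquet multipliers follows the index theory of Krein, Bott, and Ekeland [13] and Aubry's band analysis [14]. No simulations are used.

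## II. System and the topological edge state

We consider the chain of Ref. [1],
$$\ddot x_j=-(Dx)_j-\Gamma x_j^3,\qquad j=1,\dots,n. \tag{1}$$
The matrix $D$ is symmetric and tridiagonal, with
$$D_{jj}=c=2+\gamma_0,\qquad D_{2m-1,2m}=-a_m,\qquad D_{2m,2m+1}=-b_m .$$
The pristine chain has $a_m=1-\gamma$ and $b_m=1+\gamma$. Chiral disorder of strength $\delta$ changes each of these by at most $\delta$ and leaves $c$ fixed.

We take $n=2N+1$ with fixed ends, or $n=\infty$. Reference [1] uses even $n$ with a free right end. Both choices remove the state at the right end.

Throughout, $\gamma_0\ge1$, $\delta\le1/20$, $\gamma-\delta\ge1/3$, and $\gamma+\delta<1$. We write
$$a=1-\gamma+\delta,\quad b=1+\gamma-\delta,\quad \bar b=b+2\delta,\quad g=b-a,\quad \ell=a+\bar b,\quad r=a/b .$$
We rescale $x$ so that $\Gamma=4\sigma/3$, with $\sigma=1$ for *stiffening* and $\sigma=-1$ for *softening*. Let $h=\sigma(D-c)$. After changing the sign of alternate displacements if necessary, $h$ has nonnegative entries. Let $\bar h$ be the semi-infinite matrix of the same form with bonds $a$ and $\bar b$.

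The weak bonds form a matrix of norm at most $a$. Hence
$$\pm\langle hv,v\rangle\ge g\|v\|^2\quad\text{on}\quad S_\pm=\{v:\ v_1=0,\ v_{2m+1}=\pm v_{2m}\}. \tag{2}$$
Likewise, $\|hv\|\ge g\|v\|$ if $v$ is supported on even sites. Since $h$ exchanges the two sublattices, its nonzero spectrum lies in $g\le|E|\le\ell$. Its kernel is spanned by the topological edge state, which has frequency $\omega_{ed}=\sqrt c$.

The bands therefore lie in $[\omega_0,\omega_1]$ and $[\omega_2,\omega_c]$, where
$$\omega_0^2=c-\ell,\quad \omega_1^2=c-g,\quad \omega_2^2=c+g,\quad \omega_c^2=c+\ell .$$
We set
$$\omega_*=\tfrac12(\omega_1+\omega_c),\qquad \omega_{**}=\tfrac12(\omega_0+\omega_2)<\omega_{ed}.$$

## III. Nonlinear continuation

We measure the frequency shift by $\mu=\sigma(\omega^2-c)$ and take $0<\mu<g$. In the softening case we also assume $\gamma-\delta\ge3/4$ and $\mu\le3/4$. Then $9\omega^2-c\ge24+9\mu$ for stiffening, and $9\omega^2-c\ge17$ for softening.

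With $\tau=\omega t$, we look for solutions
$$x_j=u_j\cos\tau+y_j,\qquad y_j=\sum_{k=3,5,\dots}x_{j,k}\cos k\tau,\qquad Y_j=\sum_{k\ge3}|x_{j,k}|,$$
in a box
$$|u_j|\le\sqrt\mu\,s_j,\qquad Y_j\le\theta\sqrt\mu\,s_j . \tag{3}$$
For $0<\theta\le1/40$, define
$$F(s)=\max_{0\le w\le s}(w-w^3)+\tfrac65\theta s^3,\qquad C_\theta=\big[\tfrac43(1+\theta)^3-1\big]/\theta .$$
For $s\le1/\sqrt3$ we have $F(s)=s-(1-\frac65\theta)s^3$. In general $F(s)\le0.385+\frac65\theta s^3$, and $F(s)\le s$ for $s\le1$.

We call a positive sequence $s_j$ an *envelope* if $s_1>1$, $s_{2m}^2+s_{2m+1}^2\le4/5$, and, for all $m,j\ge1$,
$$b s_{2m+1}>a s_{2m-1}+\mu F(s_{2m}), \tag{4a}$$
$$b s_{2m}>a s_{2m+2}+\mu F(s_{2m+1}), \tag{4b}$$
$$(1-\tfrac65\theta)s_1^3-s_1>a\min\Big\{s_2/\mu,\ g^{-1}\sup_{m\ge1} F(s_{2m+1})\Big\}, \tag{4c}$$
$$9\omega^2-c>(\bar hs)_j/s_j+C_\theta\,\mu s_j^2 . \tag{4d}$$

We use three envelopes with $\theta=1/40$, for which $C_\theta<17.44$.

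| | Range | $s_1$ | $s_{2m}$ | $s_{2m+1}$ |
|---|---|---|---|---|
| I | $\gamma-\delta\ge3/4$ | 1.05 | 0.35 | 0.42 |
| II | $\gamma-\delta<3/4$ | 1.18 | 0.40 | 0.77 |
| III | $\gamma-\delta\ge3/4$, $\mu\le3/4$ | 1.04 | $\frac12\rho^ms_1$ | $\rho^ms_1$, $\ \rho=\frac34a$ |

For I and II we have $r\le1/7$ and $r\le1/2$, respectively. Since $\mu<g$, conditions (4a)–(4c) follow from
$$s_3>rs_1+(1-r)F(s_2),\qquad s_2>F(s_3),\qquad 0.97s_1^3-s_1>\frac{rF(s_3)}{1-r}.$$
The right sides are below $0.415,\ 0.349,\ 0.059$ for I, and below $0.76,\ 0.399,\ 0.399$ for II. The last left side exceeds $0.072$ and $0.413$, respectively.

For III we use $F(s)\le s$. The three conditions follow from $\frac34(b-\mu/2)>1$, $b>a\rho+2\mu$, and $0.051>\rho s_1/6$.

In all three cases $(\bar hs)_1\le0.23s_1$ and $(\bar hs)_j\le7s_j$. Together with $\mu<2$ for I and $\mu<3/2$ for II, this gives (4d).

**Theorem 1.** *For every $n\le\infty$, Eq. (1) has exactly one pair $\pm x$ of nonzero solutions in the box given by envelope I or II. This solution is analytic in $\omega$, decays exponentially in $j$ uniformly in $n$, and bifurcates from the topological edge state at $\omega_{ed}$. For finite $n$, it lies in the box of every envelope. As $n\to\infty$, it converges to the solution for $n=\infty$.*

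The proof is in Appendix A. We call $x$ the nonlinear edge state.

## IV. Linear stability

The linearization of Eq. (1) is $\ddot\xi+(D+\sigma V)\xi=0$, with $V=\mathrm{diag}(4x_j^2)$. For finite $n$, we call $x$ *linearly stable* if all Floquet multipliers (FMs) lie on the unit circle and are semisimple, except for the double FM at $1$ that belongs to the phase mode.

**Theorem 2.** *The nonlinear edge state is linearly stable for every finite $n=2N+1$ in each of the following cases.*

*(a) Stiffening, $\gamma-\delta\ge3/4$, $\omega_{ed}<\omega<\omega_2$, and $\omega\ge\omega_*$.*

*(b) Softening, $\gamma-\delta\ge3/4$, and $\sqrt{c-3/4}\le\omega\le\omega_{**}$.*

*(c) Stiffening, $\gamma=0.4$, $\gamma_0=1$, $\delta=0$, and $1.89\le\omega\le1.94$.*

*In the same cases, the Floquet spectrum for $n=\infty$ lies on the unit circle.*

**Theorem 3.** *Consider the pristine stiffening chain with $\gamma\ge1/3$. For every $\omega$ in the interval $\omega_{ed}<\omega<\min(\omega_*,\omega_2)$, outside a discrete subset of it, there is $C>0$ such that every sufficiently long finite chain has a FM of modulus at least $1+C/n$.*

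Thus $\omega_*$ is the sharp threshold in the pristine chain when $\gamma\ge3/4$. If also $\gamma_0=1$, then
$$\omega_*\le\tfrac12(\sqrt{1.5}+\sqrt5)<\sqrt3=\omega_{ed}.$$
The branch is then stable at *every* frequency from the linear limit to the band edge. The mechanical chain by itself therefore has, within the gap, the property asked about in Ref. [6].

The window in (b) is nonempty for all pristine chains with $\gamma\ge3/4$. For $\gamma=3/4$ and $\gamma_0=1$, it contains $1.50\le\omega\le1.56$. Case (c) includes the state at $\omega=1.92$ displayed in Ref. [1].

### Counting the multipliers

Consider the operator
$$L(\nu)=L_0(\nu)+\sigma V,\qquad L_0(\nu)=(\partial_t+i\nu)^2+D,$$
acting on functions that contain only odd harmonics $e^{ik\tau}$. The inner product is the time average. For real $\nu$ and finite $n$, the operator is self-adjoint, with continuous eigenvalues $\lambda_1(\nu)\ge\lambda_2(\nu)\ge\cdots$.

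The potential $V$ has period $\pi/\omega$. Let $M$ be the monodromy matrix over this half period, so that the FMs are the eigenvalues of $M^2$. The kernel of $L(\nu)$ is isomorphic to the eigenspace of $M$ at $-e^{i\pi\nu/\omega}$.

Equation (1) reads $(A+V/3)x=0$, with $A=\sigma L_0(0)$. We use the following observation, which is familiar from the generalized Nehari method [15].

**Lemma 1.** *If $A$ is positive on a subspace $Z$, then $x\notin Z$, and $A+V$ is positive on $Z\oplus\mathbb Cx$.*

*Proof.* We have $\langle Ax,x\rangle=-\frac13\langle Vx,x\rangle<0$, so $x\notin Z$. If $\xi=z+wx$ with $z\in Z$, then
$$\langle(A+V)\xi,\xi\rangle=\langle(A+V/3)z,z\rangle+\tfrac23\langle V\xi,\xi\rangle .$$
This is positive unless $\xi=0$. ∎

**Lemma 2.** *Suppose that, for one $\nu\in(0,\omega)$, we have $\lambda_{N+2}(\nu)<0$ in the stiffening case, or $\lambda_{3N+1}(\nu)>0$ in the softening case. Then $x$ is linearly stable.*

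*Proof.* For stiffening, apply Lemma 1 with $Z=S_+e^{i\tau}\oplus S_+e^{-i\tau}$. This gives $\lambda_{2N+1}(0)>0$. Testing with the harmonic $e^{-i\tau}$ gives $\lambda_{2N+1}(\omega)>0$, because $D+V>0$. Hence each of $\lambda_{N+2},\dots,\lambda_{2N+1}$ vanishes in both $(0,\nu)$ and $(\nu,\omega)$.

For softening, add all harmonics with $|k|\ge3$ to $Z$. Then $Z\oplus\mathbb Cx$ has codimension $2N+1$, so $\lambda_{2N+2}(0)<0$. Since $4\omega^2>c+\ell$, the operator $L(\omega)$ is negative on the span of the harmonics $k\ne-1$. So $\lambda_{2N+2}(\omega)<0$. Hence each of $\lambda_{2N+2},\dots,\lambda_{3N+1}$ vanishes in both intervals.

In either case $M$ has $2N$ independent eigenvectors with eigenvalues on an open half of the unit circle. Complex conjugation gives $2N$ more. The solution $\dot x$ gives the eigenvalue $-1$, whose algebraic multiplicity is even because $M$ is symplectic. These account for all $4N+2=2n$ eigenvalues. The statement about $M^2$ follows. ∎

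### Reduction to two harmonics

Write $\xi=pe^{i\sigma\tau}+qe^{-i\sigma\tau}+\zeta$, where $\zeta$ contains the higher harmonics. Put $W_j=\mu s_j^2$ and $\epsilon_0=2\theta+4\theta^2$.

**Lemma 3.** *Let $x$ lie in the box (3). Suppose that $\Lambda>4(1+\theta)^2W_1$ and*
$$\epsilon>\epsilon_0+\frac{(1+8\theta+4\theta^2)^2W_1}{\Lambda-4(1+\theta)^2W_1}. \tag{5}$$
*Then, for some $\Lambda'<\Lambda$,*
$$\langle V\xi,\xi\rangle\le\mathcal W(p,q)+\Lambda'\|\zeta\|^2,$$
$$\mathcal W=\sum_jW_j\big[(2+\epsilon)(|p_j|^2+|q_j|^2)+2\,\mathrm{Re}\,p_j\bar q_j\big].$$
*If $\zeta=0$, one may take $\epsilon=\epsilon_0$.*

*Proof.* Work at one site and let $w^2=|p|^2+|q|^2$. We have $V=4u^2\cos^2\tau+8uy\cos\tau+4y^2$.

On the first harmonics, the first term contributes $u^2(2w^2+2\,\mathrm{Re}\,p\bar q)\ge0$. The other two contribute at most $2|u|Yw^2$ and $4Y^2w^2$.

The cross term with $\zeta$ is at most $2(u^2+8|u|Y+4Y^2)w\|\zeta\|$. The remaining term is at most $4(|u|+Y)^2\|\zeta\|^2$. Now use (3) and apply Young's inequality to the cross term. ∎

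On the two first harmonics, $\sigma L_0(\nu)$ equals $h-E_1$ and $h-E_2$, where
$$E_{1,2}=\sigma\big[(\omega\pm\sigma\nu)^2-c\big],\qquad E_1+E_2=2\mu+2\sigma\nu^2 .$$
For stiffening, $L_0(\nu)\le-\Lambda$ on the higher harmonics, with $\Lambda=(3\omega-\nu)^2-c-\ell$. For softening we simply test with $\zeta=0$.

By the min–max principle, the hypothesis of Lemma 2 holds if
$$\mathcal Q=\langle(h-E_1)p,p\rangle+\langle(h-E_2)q,q\rangle+\mathcal W(p,q) \tag{6}$$
is negative on a subspace of dimension $3N+1$.

### Proof of Theorem 2(a,b)

Here $a\le1/4$, $g\ge3/2$, and $\ell\le2.1$. We leave $p$ free and take $q\in S_-$. At sites $j\ge2$ we use $2\,\mathrm{Re}\,p\bar q\le|p|^2+|q|^2$. Once $\epsilon\le0.22$ is checked, $p$ and $q$ therefore decouple, each with the potential $U_j=3.22W_j$. Site 1 contributes $(2+\epsilon)W_1|p_1|^2$.

*Case $\mu\le3/4$.* Use envelope III and choose $\nu$ so that $E_2=-g$. The inequality $E_1\ge\ell$ is then exactly $\omega\ge\omega_*$ for stiffening, and $\omega\le\omega_{**}$ for softening.

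For stiffening, $\Lambda\ge14.8$ and $W_1\le0.82$, so (5) allows $\epsilon=0.22$. For softening, $\epsilon=\epsilon_0=0.0525$. In both cases
$$U_{2m}+U_{2m+1}\le0.46\,a\rho^{2m-2},\qquad \rho\le3/16. \tag{7}$$

We claim that $C_1=E_1-a-(2+\epsilon)W_1\ge0.3$. For stiffening, this follows from $E_1\ge2\mu+g$. For softening, $\nu\le\sqrt{3+g}-3/2$ gives $g-2\nu^2\ge0.727$. Hence $C_1\ge0.727-0.25-0.22\mu>0.31$.

Let $f_j=|p_j|$ and $f_{n+1}=0$. Since $E_1\ge\ell$, the $p$ part of $\mathcal Q$ is at most $-\mathcal E+\sum_{j\ge2}U_jf_j^2$, where
$$\mathcal E=C_1f_1^2+\sum_{j=1}^n\bar h_{j,j+1}(f_{j+1}-f_j)^2 .$$
By the Cauchy–Schwarz inequality, $f_{2m}^2$ and $f_{2m+1}^2$ are at most
$$\Big(\frac1{C_1}+\frac ma+\frac m{\bar b}\Big)\mathcal E\le\Big(\frac56+\frac{8m}7\Big)\frac{\mathcal E}a .$$
Summing against (7) gives $\sum_{j\ge2} U_jf_j^2\le0.97\,\mathcal E$. So the $p$ part is negative.

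Next let $f_m=|q_{2m}|$, with $f_0=f_{N+1}=0$. Then
$$\langle(h+g)q,q\rangle\le-\mathcal E',\qquad \mathcal E'=a\sum_{m=0}^N(f_{m+1}-f_m)^2 .$$
We have $f_m^2\le m\mathcal E'/a$, so by (7) the potential contributes at most $\mathcal E'/2$. The $q$ part is also negative.

*Case $3/4\le\mu<g$, stiffening.* Use envelope I and choose $E_2=-g+\mu/2$. Then $E_1\ge g+3\mu/2$. Moreover,
$$\Lambda\ge4(3+\mu)+4\sqrt{(3+\mu)(1+\mu/2)}+\mu/2-4.1\ge14.8+7.3\mu .$$
Since $W_1=1.1025\mu$ and $\mu<2$, Eq. (5) again allows $\epsilon=0.22$.

We have $U_{2m}\le0.395\mu$ and $U_{2m+1}\le0.569\mu$. Their mean is below $\mu/2$, so the $q$ part is negative by (2).

For the $p$ part, use
$$2a|p_1p_2|\le\frac{a^2}{0.6\mu}|p_1|^2+0.6\mu|p_2|^2$$
on the first bond, and $2|p_jp_{j+1}|\le|p_j|^2+|p_{j+1}|^2$ on the others. Negativity at site 1, at the even sites, and at the other odd sites follows from
$$g-0.948\mu-0.105/\mu>0,\qquad 0.505\mu>a+2\delta,\qquad 0.931\mu>2a+2\delta .$$
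The first expression is concave in $\mu$ and positive at $\mu=3/4$ and $\mu=g$. The other two inequalities hold because $\mu\ge3/4$. ∎

Case (c) is proved in Appendix B, Theorem 3 in Appendix C, and the statement for $n=\infty$ in Appendix D.

## V. Effect of disorder

Reference [1] estimated the loss of the stable window from fits to sampled band edges, and conjectured that weak disorder shrinks the window gradually. For strong dimerization, Theorem 2(a) gives a bound of this kind that holds for every realization and every length. The state is stable throughout the part of the upper half gap where
$$\tfrac12\Big(\sqrt{c-2\gamma+2\delta}+\sqrt{c+2+2\delta}\Big)\le\omega<\sqrt{c+2\gamma-2\delta}.$$

Stability also survives non-chiral disorder, with a tolerance that does not shrink as the chain grows.

**Corollary.** *Let $\omega\ne\omega_*,\omega_{**}$ be covered by Theorem 2. There is $e>0$, independent of the finite length $n$, with the following property. If $\Delta$ is symmetric and tridiagonal, with absolute row sums at most $e$, then the chain with matrix $D+\Delta$ has a linearly stable edge state in the same box.*

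*Proof.* Switch on $\Delta$ along the homotopy of Appendix A. Neighboring $s_j$ have bounded ratios, so each condition in (4) changes by a relative amount $O(e)$. Each envelope is eventually constant or geometric, so its margins are uniform in $j$.

The quadratic forms change by at most $e\|\xi\|^2$. Their bounds have margins independent of $n$, except where we chose $E_2=-g$. There we choose $E_2=-g+e$ instead. Since $\omega$ is not at the threshold, $E_1\ge\ell+e$ for small $e$, and the same estimates apply. ∎

## Conclusions

For strong dimerization, the band-separation frequency of Ref. [1] is the exact threshold for linear stability at all chain lengths. No localized mode destabilizes the edge state between this frequency and the band edge. Softening nonlinearity also supports stable windows, so stability is not specific to stiffening.

For $\gamma=0.4$ and $\gamma_0=1$, our proof does not cover the whole numerical window. The ranges $\omega_*\le\omega<1.89$ and $1.94<\omega<\omega_2\approx1.949$ remain open. At these parameters we also give no explicit disorder tolerance. All our results concern linear stability, and the long-time nonlinear dynamics is a separate question.

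## Appendix A: Continuation inside an envelope

Fix $\omega$ and an envelope, which is I or II if $n=\infty$. Let $\Pi$ project onto the first harmonics. For $0\le\chi\le1$, replace $a_m$ by $\chi a_m$, and replace $V$ by
$$V_\chi=\chi V+(1-\chi)\,\Pi\,(4u^2\cos^2\tau)\,\Pi .$$
The equation is $(A+V_\chi/3)x=0$, and its linearization is $A+V_\chi$. Lemmas 1 and 3 hold for $V_\chi$ with the same proofs.

We work in the space $X$ of odd-harmonic cosine series with norm $\sum_je^{\eta j}(|u_j|+Y_j)$, where $\eta>0$ is small. The operator $A^{-1}$ is bounded on $X$, since resolvents of tridiagonal matrices decay exponentially away from the diagonal. It is $O(k^{-2})$ on harmonic $k$. Hence $A^{-1}V_\chi$ is compact.

*Solutions do not touch the boundary of the box.* The first harmonic satisfies
$$(hu)_j=\mu u_j-u_j^3-R_j,$$
where
$$|R_j|\le u_j^2Y_j+4|u_j|Y_j^2+\tfrac43Y_j^3\le\tfrac65\theta\mu^{3/2}s_j^3 .$$
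The equations at sites $2m$ and $2m+1$ give
$$b|u_{2m+1}|\le a|u_{2m-1}|+\mu^{3/2}F(s_{2m}),\qquad b|u_{2m}|\le a|u_{2m+2}|+\mu^{3/2}F(s_{2m+1}). \tag{A1}$$
By (4a) and (4b), the bound on $u_j$ is strict for $j\ge2$.

Taking the supremum in the second inequality gives $g|u_2|\le\mu^{3/2}\sup_mF(s_{2m+1})$. The equation at site 1 and (4c) then exclude $|u_1|=\sqrt\mu s_1$.

Summing the equations for the higher harmonics gives
$$(9\omega^2-c)Y_j\le(\bar hY)_j+\tfrac43(|u_j|+Y_j)^3-|u_j|^3 . \tag{A2}$$
By (4d), the bound on $Y_j$ is strict.

*Decay and compactness.* Put $\tilde s_j=\mu^{-1/2}\max(|u_j|,Y_j/\theta)\le s_j$. Inequalities (A1) and (A2) also hold with the bounds $\tilde s_j$. By (4d) at $j=1$, we have $C_\theta\mu\tilde s_j^2\le0.8(9\omega^2-c)$ for $j\ge2$. Therefore, for $j\ge2$,
$$\tilde s_j\le\varrho\max_{|i-j|\le2}\tilde s_i,\qquad \varrho=\max\{(a+\mu)/b,\ 0.62\}<1 .$$
Iteration gives $\tilde s_j\le s_1\varrho^{(j-1)/2}$.

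On $L^2$ we have $\|A^{-1}\|\le1/\min(\mu,g-\mu)$. So every nonzero solution obeys
$$\tfrac43\sup_j(|u_j|+Y_j)^2\ge\min(\mu,g-\mu). \tag{A3}$$
Together with the $O(k^{-2})$ bound, these estimates show that the nonzero solutions $(\chi,x)$ in the box form a compact set.

*Nondegeneracy.* Let $Z_\pm=S_\pm\cos\tau$. Add the higher cosine harmonics to $Z_-$ for stiffening, and to $Z_+$ for softening. By Lemma 1, $A+V_\chi$ is positive on $Z_+\oplus\mathbb Rx$.

Since $C_\theta>17$, condition (4d) gives $9\omega^2-c-\ell>14W_1$. So Lemma 3 applies at $\nu=0$ with $\epsilon=1$. On $v\cos\tau$ with $v\in S_-$, the resulting upper bound is
$$\tfrac12(-g-\mu+1.6\mu)\|v\|^2<0 .$$
Thus $A+V_\chi$ is negative on $Z_-$.

It follows that $Z_+\oplus\mathbb Rx$ and $Z_-$ intersect trivially. Since $Z_+\oplus Z_-$ has codimension one, they are complementary. If $\xi_++\xi_-$ lies in the kernel, pairing the equation with $\xi_+-\xi_-$ forces $\xi_\pm=0$. The linearization is therefore invertible.

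*Conclusion.* By the implicit function theorem and compactness, the nonzero solutions in the box form a finite covering of $0\le\chi\le1$.

At $\chi=0$ we have $y=0$ and $u_1(u_1^2-\mu)=0$. On each dimer, $b|u_{2m}|\le\mu|u_{2m+1}|$ and $b|u_{2m+1}|\le\mu|u_{2m}|$, so both entries vanish. There are thus exactly two sheets, starting from $u_1=\pm\sqrt\mu$.

Different envelopes give nondegenerate paths with the same starting point, and hence the same solution. The analytic implicit function theorem gives analyticity in $\omega$.

The decay estimate and (A3) are uniform in $n$. Every limit point as $n\to\infty$ is therefore a nonzero solution in the box, and uniqueness gives convergence in $X$, up to sign. In the same way, every limit point of $x/\sqrt\mu$ as $\mu\to0$ is a nonzero multiple of the linear edge state. ∎

## Appendix B: The chain with $\gamma=0.4$ and $\gamma_0=1$

Here $a=0.6$, $b=1.4$, and $0.5721\le\mu\le0.7636$. Take $\theta=1/60$, so that $C_\theta<24.1$, and set
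$$s_1=1.126,\qquad (s_2,s_4,s_6)=\mu\,(0.451,\ 0.400,\ 0.343),\qquad s_{j+2}=0.78s_j\quad(j\ge6).$$
Let $s_3,s_5,s_7$ be affine in $\mu$, with the endpoint values in the table below.

For $m\le3$, the function $\mu F(s_{2m})$ is convex in $\mu$, because $s_{2m}<0.41$. So (4a) need only be checked at the endpoints, where it holds by substitution. For $m\ge4$, it follows from $0.492s_7>0.78\mu s_6$, to which the same convexity argument applies.

After division by $\mu$, condition (4b) is most restrictive at the upper endpoint. There it follows from $0.6314>0.6305$, $0.56>0.5584$, and $0.932\times0.343>0.319$. Condition (4c) follows from $0.273>0.2706$. Condition (4d) follows as in Sec. III.

Let $\omega-\nu$ be affine in $\omega$, with the tabulated endpoint values. Then $\Lambda\ge20.5+4\mu$, and (5) allows $\epsilon=0.1$.

Each $W_j$ is convex in $\omega$, so it lies below its chord. The functions $E_1$ and $E_2$ fall below their chords by at most $0.0013$ and $0.0003$. The tabulated $E_i$ have been lowered by at least these amounts, and the $W_j$ have been rounded up.

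The form $\mathcal Q$ is affine in these quantities, increasing in each $W_j$, and decreasing in each $E_i$. It is therefore enough to prove negativity for the two tabulated data sets on one common subspace. For $m\ge3$ we may also replace $(W_{2m},W_{2m+1})$ by $(W_6,W_7)$.

We leave $p$ free and impose $q_1=0$ and $q_{2m}=-\kappa_mq_{2m+1}$, with $\kappa_1=1.65$, $\kappa_2=1.15$, and $\kappa_m=1$ thereafter. On the weak bonds we use
$$2a|p_{2m-1}p_{2m}|\le\alpha_m|p_{2m-1}|^2+(a^2/\alpha_m)|p_{2m}|^2 .$$
For $q$ we use the same inequality with weights $\alpha'_2=0.84$ and $\alpha'_m=0.6$ for $m\ge3$. The first bond contributes nothing for $q$, so we put $a^2/\alpha'_1=0$.

Site 1 now requires $E_1>2.1W_1+\alpha_1$, which holds in both columns. For dimer $m$, write $W=W_{2m}$, $W'=W_{2m+1}$, $\kappa=\kappa_m$, and
$$P=E_1-2.1W-a^2/\alpha_m,\qquad P'=E_1-2.1W'-\alpha_{m+1},$$
$$Q=-E_2+2.1W+a^2/\alpha'_m,\qquad Q'=-E_2+2.1W'+\alpha'_{m+1}.$$
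Taking a Schur complement, its contribution is negative if $P>0$, $PP'>b^2$, and
$$2b\kappa-Q\kappa^2-Q'>\frac{PW'^2-2b\kappa WW'+P'\kappa^2W^2}{PP'-b^2}. \tag{B1}$$

In the last four rows, the three entries refer to $m=1$, $m=2$, and $m\ge3$.

| | $\omega=1.89$ | $\omega=1.94$ |
|---|---|---|
| $s_3,s_5,s_7$ | 0.582, 0.339, 0.223 | 0.650, 0.431, 0.319 |
| $W_1,W_2,W_3$ | 0.726, 0.039, 0.194 | 0.969, 0.091, 0.323 |
| $W_4,\dots,W_7$ | 0.030, 0.066, 0.023, 0.029 | 0.072, 0.142, 0.053, 0.078 |
| $\omega-\nu$ | 1.504 | 1.533 |
| $E_1,E_2$ | 2.178, −0.739 | 2.507, −0.651 |
| $\alpha_m$ | 0.65, 0.42, 0.40 | 0.47, 0.30, 0.30 |
| $PP'-b^2$, at least | 0.122, 0.102, 0.151 | 0.409, 0.246, 0.483 |
| Left side of (B1), at least | 0.398, 0.114, 0.012 | 0.158, 0.043, 0.022 |
| Right side of (B1), at most | 0.234, 0.011, 0.001 | 0.148, 0.015, 0.003 |

In every case $P>1$, so all the conditions hold. This proves Theorem 2(c). ∎

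## Appendix C: Instability from overlapping spectral bands

Let $\mathcal O$ be the convex open set of $(\omega,\nu)$ defined by
$$\omega_{ed}<\omega<\omega_2,\qquad \omega_2<\omega+\nu<\omega_c,\qquad \omega_0<\omega-\nu<\omega_1 .$$
Its projection on the $\omega$ axis is the interval in Theorem 3, which we assume nonempty. On $\mathcal O$, the energies $E_1$ and $E_2$ lie inside the bands, and all other harmonics lie above them. Write
$$E_i^2=a^2+b^2+2ab\cos\beta_i,$$
choosing the sign of $\beta_i$ so that $v_i=\partial_\nu\beta_i>0$.

*Reduction to two channels.* Define $\psi$ and $\varphi$ on the half line by $(h-E)\psi=0$, $\psi_1=1$, and $(h-E)\varphi=e_1$, $\varphi_1=0$. The recurrence gives, with Chebyshev polynomials $U_m=U_m(\cos\beta)$,
$$\psi_{2m}=\frac EaU_{m-1},\qquad \psi_{2m+1}=U_m+\frac{U_{m-1}}r,\qquad \varphi_{2m}=\frac{U_{m-1}+rU_{m-2}}a .$$
The resolvent of the finite chain is
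$$(h-E)^{-1}_{jl}=\psi_{\min(j,l)}\varphi_{\max(j,l)}+\mathfrak m\,\psi_j\psi_l,$$
where
$$\mathfrak m=-\frac{\varphi_{n+1}}{\psi_{n+1}}=-\frac{1+r\cos\beta-r\sin\beta\cot(N+1)\beta}{E}.$$
Thus $\mathfrak m_i=\mathfrak m(E_i)$ is a Möbius function of $z_i=e^{2i(N+1)\beta_i}$.

For real $\nu$, it maps the unit circle to the real line. At $z_i=0$ its imaginary part is $-r\sin\beta_i/E_i$, which has the sign of $\partial_\nu E_i$. So $\mathfrak m_1$ maps the unit disk onto the upper half plane, and $\mathfrak m_2$ maps it onto the lower half plane.

Let $\Psi_{1,2}=\psi(E_{1,2})e^{\pm i\tau}$, and let $(\cdot,\cdot)$ be the bilinear pairing of Fourier coefficients. Write
$$L_0^{-1}=G+\sum_{i=1,2}\mathfrak m_i\Psi_i(\Psi_i,\cdot),$$
and define
$$B=(2x)G(2x),\qquad K_{ij}=\big(2x\Psi_i,\ (I+B)^{-1}2x\Psi_j\big).$$
Suppose that $I+B$ is invertible and $\nu$ is nonreal. Then $L(\nu)$ has a kernel exactly when $I+(2x)L_0^{-1}(2x)$ does, that is, when
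$$w_1w_2=K_{12}^2,\qquad w_i=1/\mathfrak m_i+K_{ii}. \tag{C1}$$

On the first harmonics, $G$ has the kernel $\psi_{\min}\varphi_{\max}$, which does not depend on $n$. For $\nu$ near the real axis, this kernel grows more slowly than $x$ decays. By Theorem 1, $B$ therefore converges as $n\to\infty$, uniformly in a complex neighborhood of each $\nu$ with $(\omega,\nu)\in\mathcal O$. So does $K$ wherever the limit of $I+B$ is invertible.

The limit of $B$ is trace class and analytic on $\mathcal O$, and the limit of $K$ is real and symmetric there. From now on, $B$ and $K$ denote these limits.

*The channels are coupled.* Let $d=\det(I+B)$. Since $d\,(I+B)^{-1}$ is analytic [16], so is
$$J=d\cdot(dK_{12})\cdot d^2\big(w_1w_2-K_{12}^2\big)\big|_{z_1=z_2=0}.$$
We show that $J\not\equiv0$ on $\mathcal O$.

Let $\mu\to0$ at a fixed $\nu$ for which both energies stay inside the bands. This is possible because $\omega_{**}<\omega_{ed}<\omega_*$. Then $B$ and $K$ are $O(\mu)$, so $d\to1$ and the last factor of $J$ has a nonzero limit.

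By Appendix A, along a sequence $K_{12}/\mu$ tends to a positive multiple of
$$\sum_{m\ge0}r^{2m}\psi_{2m+1}(E_1)\psi_{2m+1}(E_2)=\frac{(1-r^2)(E_1^2+E_2^2)}{b^2\,\mathcal D(r^2)}>0 .$$
Here $\mathcal D(w)=|1-we^{i(\beta_1+\beta_2)}|^2\,|1-we^{i(\beta_1-\beta_2)}|^2$. The sum follows from the identities
$$\sum_m w^mU_m(\cos\beta_1)U_m(\cos\beta_2)=\frac{1-w^2}{\mathcal D(w)},$$
$$\sum_m w^mU_m(\cos\beta_1)U_{m-1}(\cos\beta_2)=\frac{2w(\cos\beta_1-w\cos\beta_2)}{\mathcal D(w)}.$$
Hence $J\not\equiv0$. The frequencies for which $J(\omega,\cdot)\equiv0$ therefore form a discrete set. Fix any other $\omega$.

We have $v_{1,2}^2=\mathcal R(\nu\pm\omega)$, where
$$\mathcal R(\Omega)=\frac{16\Omega^2E^2}{(4-E^2)(E^2-g^2)},\qquad E=\Omega^2-c .$$
These two rational functions of $\nu$ have different poles, so $v_1/v_2$ is not constant. We can thus choose $\nu_0$ at which $J\ne0$ and $v_1/v_2$ is irrational.

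*Nonreal exponents.* Set $\nu=\nu_0+\hat\nu/(N+1)$. Take any subsequence of lengths along which $z_i(\nu_0)\to e^{i\vartheta_i}$. Then $z_i\to e^{i\vartheta_i+2iv_i\hat\nu}$. The function $w_1w_2-K_{12}^2$ converges locally uniformly on $\mathrm{Im}\,\hat\nu>0$. Its limit is not identically zero, since it has a nonzero value at $i\infty$.

Both $w_2$ and $K_{12}^2/w_1$ map the disk onto the upper half plane. The limiting form of (C1) is therefore $z_2=\mathcal A(z_1)$, where $\mathcal A$ is an automorphism of the disk. Because $J\neq0$, we have $\varkappa=|\mathcal A(0)|\in(0,1)$.

For one suitable pair of phases $\vartheta^*$, and for $\hat\nu=is$, this equation becomes
$$-e^{-2v_2s}=\frac{e^{-2v_1s}-\varkappa}{1-\varkappa e^{-2v_1s}} .$$
The left side is smaller at $s=0$ and larger as $s\to\infty$. So there is a root with $s>0$.

Since $v_1/v_2$ is irrational, a real shift of $\hat\nu$ brings any pair of phases arbitrarily close to $\vartheta^*$. By Hurwitz's theorem, the limiting equation has a root with $\mathrm{Im}\,\hat\nu>0$ for every pair of phases. By the same theorem, (C1) has a nearby root for all large $n$ in the subsequence.

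Every sequence of lengths has such a subsequence. Hence, for all large $n$, the operator $L(\nu)$ has a kernel at some $\nu$ with $\mathrm{Im}\,\nu\ge C'/n$. The corresponding FM is $e^{2\pi i\nu/\omega}$, and its reciprocal is also a FM. This proves Theorem 3. ∎

## Appendix D: The semi-infinite chain

For nonreal $\nu$, let $d_n(\nu)=\det(I+\sigma L_0(\nu)^{-1}V)$. The operator $L_0(\nu)^{-1}V$ is trace class, because $V_j$ decays exponentially and the resolvent is $O(k^{-2})$ on harmonic $k$. By Theorem 1 and dominated convergence, $d_n\to d_\infty$ locally uniformly [16]. Also, $d_\infty\to1$ as $\mathrm{Im}\,\nu\to\pm\infty$.

In the cases of Theorem 2, no finite $d_n$ has a nonreal zero. By Hurwitz's theorem, neither does $d_\infty$.

The monodromy operator is a compact perturbation of that of the linear chain, whose spectrum lies on the unit circle. Any spectral point off the circle would therefore be an eigenvalue, and would give a nonreal zero of $d_\infty$. Hence there is none. ∎
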